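# A short proof of individually fair decomposition for planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munagala and Sankar proved that every planar graph has a random partition into connected clusters of diameter $O(R)$ that compresses the graph and separates each pair at distance $\rho R$ with probability between $\Omega(\varepsilon^2\rho^{2+\varepsilon})$ and $O(\rho)$. We give a short, self-contained proof, which also improves the lower bound to $\frac{\varepsilon}{2}\rho^{1+\varepsilon}$. The only outside fact it uses is that planar graphs have no $K_{3,3}$ minor.

## 1. Introduction

Let $G$ be a connected, unweighted planar graph with $n$ vertices, shortest-path metric $d$ and diameter $D$. Let $R\ge1$ be an integer. For a pair $u,v$, write $\rho=d(u,v)/R$. A partition of the vertices into *clusters* **separates** $u,v$ if they lie in different clusters, and it **cuts** an edge if it separates its ends. As in [MS, Definition 1.1], cluster diameters are measured with $d$. Section 4.1 covers diameters measured inside the cluster.

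### Previous results

Munagala and Sankar [MS] study random partitions with cluster diameter $O(R)$ and separation probability $O(\rho)$. *Individual fairness* asks for a lower bound on that probability as well. They impose two more requirements.

- **(CON)** Every cluster is connected.
- **(COMP)** The expected number of clusters is $O(1+n/R)$. If $D\ge R$, then every outcome has $\Omega(D/R)$ clusters of diameter $\Omega(R)$.

They obtain the following lower bounds, where $0<\varepsilon\le1$ and $\rho\le1$.

| Result in [MS] | (CON) | (COMP) | Separation probability |
|---|---|---|---|
| Theorem 1.5 (main theorem) | yes | yes | $\Omega(\varepsilon^2\rho^{2+\varepsilon})$ |
| Theorem 1.6 | yes | no | $\Omega(\varepsilon\rho^{1+\varepsilon})$ or $\Omega(\rho/\log R)$ |
| Theorem 1.7 | no | no | $\Omega(\rho/\sqrt{\log R})$ |

Their proof of the main theorem is the only one I know. It imports the decomposition theorem of Klein, Plotkin and Rao [KPR], which is itself proved by constructing a $K_{3,3}$ minor. It then conditions on four events and builds a second $K_{3,3}$ minor from eighteen subpaths, checked in eleven claims. Pairs at distance below 59 need a separate algorithm.

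### What is proved here

**Theorem 1.** For every $0<\varepsilon\le1$, a polynomial-time randomized algorithm partitions the vertices of $G$ so that:

- **(a)** Every cluster is connected and has diameter less than $R$.
- **(b)** Every pair with $\rho\le1$ satisfies
$$\frac{\varepsilon}{2}\,\rho^{1+\varepsilon}\ \le\ \Pr[u,v\text{ are separated}]\ \le\ 100\,\rho .$$
- **(c)** The expected number of clusters is at most $1+100\,n/R$.
- **(d)** If $D\ge R$, every outcome has at least $D/(4R)$ clusters of diameter at least $\lfloor R/4\rfloor$.

Pairs with $\rho>1$ are always separated, by (a). Since $\varepsilon\rho^{1+\varepsilon}\ge\varepsilon^2\rho^{2+\varepsilon}$, Theorem 1 implies the main theorem of [MS]. It also gives their Theorem 1.6 without giving up (COMP); for the second bound there, take $\varepsilon=1/\ln(3R)$.

**Idea and credit.** If the diameter bound $\Delta$ is itself random, then $u,v$ are separated whenever $\Delta\le d(u,v)$. This idea, and the distribution of $\Delta$ used below, come from [MS, Section 6]. There it loses (COMP), because a small $\Delta$ leaves no large cluster.

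The new step is to reserve large clusters *before* choosing $\Delta$. We take two disjoint families of balls and reserve one of them by a fair coin. Every outcome then has large clusters, yet each vertex is unreserved with probability at least $1/2$. This removes the second minor, the conditioning, and the special treatment of short distances.

To leave nothing in a black box, Section 2 proves the planar case of the theorem of [KPR]. The chopping procedure is theirs. That two rounds suffice is a discrete form of the argument of Fujiwara and Papasoglu [FP, Sections 3–4]; see also [BBEGPS]. Using balls as branch sets makes the verification short. Sections 2 and 3 together are the whole proof.

## 2. Two rounds of chopping

In a connected graph with a chosen root, the *level* of a vertex is its distance from the root. Let $r\ge1$ be an integer. An **$r$-piece** is a connected component of the subgraph induced by the levels in $[a,a')$, for some root and some integers $a<a'\le a+r$. Call $a$ the *base* of the piece.

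Each step of a shortest path to the root lowers the level by one. Hence:

> $(*)$ If an $r$-piece has base $a\ge1$, then a shortest path from any of its vertices to the root reaches level $a$ in fewer than $r$ steps, without leaving the piece. Its next vertex has level $a-1$.

**Lemma 2.** Let $F$ be a connected planar graph, $H$ an $r$-piece of $F$, and $C$ an $r$-piece of $H$. Then $d_F(u,v)<12r$ for all $u,v\in C$.

*Proof.* Let $f$ be the level function on $F$ that defines $H$, and let $a$ be the base of $H$. Let $h$ be the level function on $H$ that defines $C$, and let $b$ be the base of $C$.

Suppose $d_F(u,v)\ge12r$. Then $a\ge1$ and $b\ge2r$, since otherwise $u$ and $v$ would both be within $3r$ of the same root. So the balls
$$X=\{x\in F: f(x)<a\},\qquad Y=\{x\in H: h(x)\le b-2r\}$$
are nonempty and connected. The sets $X,Y,C$ are pairwise disjoint.

Since $C$ is connected, it contains a vertex $w$ with $d_F(u,w)=6r$. Then $u,v,w$ are pairwise at distance at least $6r$ in $F$. For each $z\in\{u,v,w\}$, take a shortest path $Q_z$ in $H$ from $z$ to the root of $H$. Let $z'$ be its vertex with $h(z')=b-r$, and define the connected set
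$$A_z=\{x\in H: d_H(z',x)<r\}.$$

1. *The three sets $A_z$ are pairwise disjoint.* We have $d_H(z,z')<2r$, so every vertex of $A_z$ is at distance less than $3r$ from $z$.
2. *Each $A_z$ avoids $X$, $Y$ and $C$.* It lies in $H$, and $b-2r<h<b$ on it.
3. *Each $A_z$ is adjacent to $Y$ and to $C$.* It contains all vertices of $Q_z$ with $b-2r<h<b$. The vertex of $Q_z$ with $h=b-2r$ lies in $Y$. The one with $h=b$ lies in $C$, by $(*)$.
4. *Each $A_z$ is adjacent to $X$.* By $(*)$ for the piece $H$, a path in $H$ of length less than $r$ joins $z'$ to a neighbour of $X$.

Thus $X,Y,C$ and $A_u,A_v,A_w$ are the branch sets of a $K_{3,3}$ minor of $F$, a contradiction. ∎

**Corollary 3.** For every planar graph $F$ and real $\Delta>0$, there is a random partition of its vertices into connected sets of $d_F$-diameter less than $\Delta$ that cuts each edge with probability at most $48/\Delta$.

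*Proof.* If $\Delta<12$, use singletons. Otherwise let $r=\lfloor\Delta/12\rfloor\ge\Delta/24$.

To *chop* a connected graph, fix a root and draw $\theta$ uniformly from $\{0,\dots,r-1\}$. Split the graph into the $r$-pieces given by the intervals $[\theta+kr,\theta+(k+1)r)$, $k\in\mathbb Z$. The levels of adjacent vertices differ by at most one, so this cuts each edge with probability at most $1/r$.

Chop each component of $F$, and then chop each resulting piece. Each edge is cut with probability at most $2/r\le48/\Delta$. By Lemma 2, the final pieces have diameter less than $12r\le\Delta$. ∎

## 3. Proof of Theorem 1

Fix a shortest path $p_0p_1\dots p_D$ between two vertices at distance $D$. The *centres* are the vertices $c_i=p_{iR}$ for $0\le i\le\lfloor D/R\rfloor$. Thus $d(c_i,c_j)=|i-j|R$.

**Algorithm.**

1. By a fair coin, let $S$ be the set of centres of even index or the set of centres of odd index. Draw $t$ uniformly from $[R/4,R/2)$. For each $c\in S$, make the ball $\{x:d(c,x)\le t\}$ a cluster. Let $U$ be the union of these balls.
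2. With probability $1-\varepsilon$, set $\Delta=R$. Otherwise draw $\Delta$ from the density $(1+\varepsilon)x^{\varepsilon}/R^{1+\varepsilon}$ on $(0,R]$.
3. Partition $G-U$ by Corollary 3 with parameter $\Delta$.

The coin, $t$ and $\Delta$ are independent. Once the path is found, the algorithm takes three rounds of breadth-first search. For $0\le\rho\le1$, integration gives
$$\Pr[\Delta\le\rho R]\ge\varepsilon\rho^{1+\varepsilon},\qquad 
\mathbb E\Big[\frac1\Delta\Big]=\frac{1-\varepsilon}{R}+\varepsilon\cdot\frac{1+\varepsilon}{\varepsilon R}=\frac2R. \tag{1}$$

**Part (a).** The centres in $S$ are at least $2R>2t+1$ apart. So the balls are disjoint, and no edge joins two of them. Each ball is connected and has diameter at most $2t<R$. The other clusters are connected and have diameter less than $\Delta\le R$, because $d\le d_{G-U}$.

**Part (b), lower bound.** At most one centre is at distance less than $R/2$ from $u$, and $u\in U$ only if that centre is in $S$. Hence $\Pr[u\notin U]\ge1/2$.

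If $u\notin U$ and $\Delta\le d(u,v)$, then the cluster of $u$ has diameter less than $d(u,v)$, so it does not contain $v$. These two events are independent. By (1), they both occur with probability at least $\frac\varepsilon2\rho^{1+\varepsilon}$.

**Part (b), upper bound.** Step 1 cuts an edge $xy$ only if $S\ne\emptyset$ and $t$ lies between $d(x,S)$ and $d(y,S)$. These differ by at most one, so this has probability at most $4/R$. Given $U$ and $\Delta$, Step 3 cuts an edge of $G-U$ with probability at most $48/\Delta$. By (1),
$$\Pr[xy\text{ is cut}]\le\frac4R+48\cdot\frac2R=\frac{100}{R}. \tag{2}$$
If $u,v$ are separated, some edge of a fixed shortest $u$–$v$ path is cut. A union bound gives $100\rho$.

**Part (c).** Fix a spanning tree of $G$. The number of clusters is at most one more than the number of tree edges that are cut. Now apply (2).

**Part (d).** If $D\ge R$, then for either result of the coin, $|S|\ge\frac12\lfloor D/R\rfloor\ge D/(4R)$. The ball around each $c\in S$ contains $c$ and a vertex of the path at distance $\lfloor R/4\rfloor$ from $c$. ∎

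## 4. Complements

Nothing in this section is used in the proof above.

### 4.1 Variants of the statement

**Strong diameter.** In their Section 2, [MS] quote the theorem of [KPR] with *strong* diameter, measured in the subgraph induced by the cluster. The guarantee of [KPR] is for distances in the whole graph, but the strong version is also known. By [AGGNT], for every $\Delta>0$ a planar graph has a random partition into sets of strong diameter less than $\Delta$ that cuts each edge with probability $O(1/\Delta)$. It can be sampled in polynomial time.

Use this in Step 3 in place of Corollary 3. The balls of Step 1 already have strong diameter at most $2t<R$. So Section 3 proves Theorem 1 for strong diameter too, with another absolute constant in place of 100.

**Rounding.** For $R\le3$, the quantity $\lfloor R/4\rfloor$ in (d) is zero. If positive diameters are wanted there too, and $D\ge2$, take as clusters either the odd or the even edges of $p_0\dots p_D$, by a fair coin. Make all other vertices singletons. Every pair of distinct vertices is then separated with probability at least $1/2$, and there are at least $\lfloor D/2\rfloor$ clusters of diameter 1. The remaining bounds are trivial for $R\le3$. Some rounding is unavoidable, as a single edge with $R=1$ shows.

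**More large clusters.** The centres need not lie on a path. Take any set $N$ of vertices pairwise more than $R$ apart, split it into two halves, and let $S$ be a random half. The proofs of (a)–(c) still apply, since $R+1>2t+1$. Every outcome then has at least $\lfloor|N|/2\rfloor$ clusters that each contain a ball of radius $R/4$.

### 4.2 The original algorithm

Lemma 2 also replaces the whole minor construction of [MS, Appendix B] in the analysis of their own Algorithm 3.

After one ordinary chop, that algorithm performs two more rounds. In each round and each current component, it draws $k_1$ uniformly modulo $R$. It also draws $k_2=\lceil\kappa\rceil$, where $\kappa$ has density $\varepsilon\kappa^{\varepsilon-1}/R^\varepsilon$ on $(0,R]$. It then cuts after every level congruent to $k_1$ or $k_1+k_2$ modulo $R$.

Let $12\le d(u,v)\le12R$ and $r=\lfloor d(u,v)/12\rfloor$. Given the earlier rounds and $\kappa$, the level of $u$ is congruent to one of $k_1+1,\dots,k_1+k_2$ with probability $k_2/R\ge\kappa/R$. So in each round, the new component of $u$ is an $r$-piece of the old one with conditional probability at least
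$$\int_0^r\frac{\kappa}{R}\cdot\frac{\varepsilon\kappa^{\varepsilon-1}}{R^{\varepsilon}}\,d\kappa=\frac{\varepsilon}{1+\varepsilon}\Big(\frac rR\Big)^{1+\varepsilon}.$$
If this happens in both rounds, Lemma 2 shows that $u,v$ are separated. Hence
$$\Pr[u,v\text{ are separated}]\ge\frac{\varepsilon^2}{4}\left(\frac{\lfloor d(u,v)/12\rfloor}{R}\right)^{2+2\varepsilon}.$$
Pairs farther apart than $12R$ are always separated, by Lemma 2 with $r=R$. This is their central estimate [MS, Theorem 5.3], with 4 and 12 in place of 16 and 59.

### 4.3 From embeddings to fairness

[MS, Theorem 1.4] shows that fair partitions yield $\ell_1$ embeddings. Reserving balls gives a converse that keeps (CON) and (COMP).

**Proposition 4.** Suppose that every vertex set of diameter less than $R$, with the metric $d$, embeds in $\ell_1$ with distortion at most $\gamma$. Then there is a random partition satisfying (a), (c) and (d) that separates each pair with $\rho\le1$ with probability between $\rho/(4\gamma)$ and $100\rho$.

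*Proof.* Run the algorithm with $\Delta=R$, and let $K$ be a cluster from Step 3. Every finite $\ell_1$ metric is a nonnegative combination of cut metrics. So there are $\lambda_A\ge0$ such that
$$\delta(x,y)=\sum_{A\subseteq K}\lambda_A\,|1_A(x)-1_A(y)|$$
satisfies $d/\gamma\le\delta\le d$ on $K$. Select each $A$ independently with probability $1-e^{-\lambda_A/R}$. Split $K$ along all selected sets, and then into connected components.

The selected sets separate $x,y\in K$ with probability $1-e^{-\delta(x,y)/R}$, and passing to components cuts no further edge. So each edge is cut with total probability at most $(4+48+1)/R$. Parts (a), (c), (d) and the upper bound follow as before.

With probability at least $1/2$, the vertex $u$ lies in such a cluster $K$. Then either $v\notin K$, or $u,v$ are separated with conditional probability at least $1-e^{-\rho/\gamma}\ge\rho/(2\gamma)$. ∎

Rao's theorem [Rao], in the form quoted in [MS, Lemma 7.1], embeds a planar graph of diameter $L\ge2$ in $\ell_2$, and hence in $\ell_1$, with distortion $O(\sqrt{\log L})$. A set of diameter less than $R$ lies isometrically in the subgraph induced by the ball of radius $2R$ about any of its vertices. So $\gamma=O(\sqrt{\log 2R})$, and the last row of the table also holds with both (CON) and (COMP).

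A recent preprint [OAI] states that every finite connected planar graph embeds in $L_1$ with distortion bounded by a universal constant. I have not verified that result. Given it, Proposition 4 yields the optimal separation probability $\Theta(\rho)$ together with (CON) and (COMP).
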